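\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{algorithm}{Algorithm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Sph}{\mathbf{S}^{m-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator*{\argmin}{arg\,min}
\allowdisplaybreaks

\title[Convergence of the geometric median filter]{Convergence of the iterated geometric median filter for vector-valued images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the iterated geometric median filter for maps from $\R^d$ to $\R^m$ converges to a quasilinear parabolic system as the window radius $\eps$ tends to zero. The system averages the level set mean curvature flow equations of all scalar projections of the image. The result holds for all $d,m\ge2$ and all uniformly $C^1$ data whose gradient is uniformly of rank at least two, up to the maximal existence time of the limit. It persists under impulse noise of arbitrary amplitude and small fixed density. For $C^{1,1}$ data the error is $O(\eps)$, which is optimal, and for nearly affine Lipschitz data the convergence is global in time. In place of a comparison principle, we use a scale-invariant regularity estimate for the iterates.
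\end{abstract}

\maketitle

\section{Introduction}

The median filter is a standard nonlinear denoising method which goes back to Tukey \cite{Tukey}. It replaces the value of an image at each point by the median of the values in a surrounding window, and so removes outliers without blurring edges. Many images have several channels; examples are color and multispectral images, flow fields and tensor fields. Their values carry no natural order, and the common substitute for the median is the point that minimizes the sum of the distances to the data. This point is called the geometric, spatial or $L^1$ median. We refer to \cite{AHN} for an early variant of the resulting filter and to \cite{WelkSurvey} for a survey. For an image $u_0\colon\R^d\to\R^m$ and a window of radius $\eps$, the iteration reads
\begin{equation}\label{eq:intro-filter}
u_{k+1}(x)=\argmin_{p\in\R^m}\int_{B_\eps(x)}|u_k(y)-p|\,dy .
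\end{equation}

For $m=1$ the effect of many iterations is well understood. On the time scale $t=k\eps^2$ the iterates converge to the viscosity solution of level set mean curvature flow
\begin{equation}\label{eq:intro-mcf}
\frac{\partial_tu}{|\nabla u|}=\kappa\,\nabla\cdot\frac{\nabla u}{|\nabla u|},\qquad \kappa=\frac1{2(d+1)},
\end{equation}
see Guichard and Morel \cite{GM}. The scalar filter moves every level set by the thresholding scheme of Merriman, Bence, and Osher \cite{MBO}, as emphasized by Esedo\u{g}lu, Guo, and Li \cite{EGL}. The convergence proofs for that scheme \cite{Evans}, \cite{BG}, \cite{IPS} use that it preserves the order of functions, as in the general theory of Barles and Souganidis \cite{BS}.

\medskip

For $m\ge2$ there is no such order, and only a single step of the filter has been analyzed. Welk and Breu{\ss} \cite{WB} expanded one step for a smooth image and found a system whose coefficients are elliptic integrals. Welk \cite{Welk} corrected this system and treated affine equivariant medians as well. These are consistency statements, cf.\ \cite[Definition 23]{WelkSurvey}. To our knowledge, it has remained open whether the iterates converge, even for smooth data and short times.

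The one-step limit has a compact geometric form. Writing $u_e=u\cdot e$ for the projection of the image onto a unit vector $e$, it is
\begin{equation}\label{eq:sliced}
\int_{\Sph}\Big(\frac{\partial_tu_e}{|\nabla u_e|}-\kappa\,\nabla\cdot\frac{\nabla u_e}{|\nabla u_e|}\Big)\,e\;de=0 .
\end{equation}
Thus the projections satisfy \eqref{eq:intro-mcf} on average. Formally, \eqref{eq:sliced} is the gradient flow of the vectorial total variation $\iint|\nabla u_e|\,dx\,de$ with respect to the metric $\iint|\partial_tu_e|^2/|\nabla u_e|\,dx\,de$. The integral over $e$ in this metric is finite for all velocities precisely where $\nabla u$ has rank at least two.

In this paper we prove that the iterates \eqref{eq:intro-filter} converge to \eqref{eq:sliced} in this nondegenerate regime, in all dimensions $d,m\ge2$. The data need only be uniformly $C^1$, and a small fixed fraction of every window may be overwritten by arbitrary values. Convergence holds for as long as the limit remains regular and nondegenerate, and for all times if the data are close to an affine map in the Lipschitz norm. We also determine the optimal rate, which is $O(\eps)$, or order one half in the time step. The rank condition is generic for planar images with at least four channels and for volume images with at least three. Data whose gradient drops to rank one somewhere are not covered, see Remark \ref{rem:generic}.

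\medskip

The classical route to convergence without monotonicity is Strang's method \cite{Strang}, which combines linear stability with an expansion of high order around a smooth solution. It needs a smooth scheme and smooth data. Neither is available here, because the median lies next to the singularity of the integrand in \eqref{eq:intro-filter} and because noise perturbs the gradient by an amount that does not vanish with $\eps$. We show instead that the iterates regularize themselves. If the gradient of the datum oscillates by at most $\delta+Lr$ on every scale $r\ge\eps$, then a mollification $v^\eps$ of the iterates on the scale $\eps$ satisfies
\begin{equation}\label{eq:intro-estimate}
|\nabla^2v^\eps(t)|\le C\Big(\frac{\delta}{\sqrt t+\eps}+L\Big)
\end{equation}
while $\delta+L(\sqrt t+\eps)$ is small. Moreover, $v^\eps$ solves the limit system up to an error which is smaller than this bound by a factor $\eps/(\sqrt t+\eps)$.

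There are two ingredients. The first is an expansion of the median around affine data that is valid for merely bounded perturbations. Its linear term is the influence function familiar from statistics \cite{Chaudhuri}; we need a sharp bound on the remainder. The second is the smoothing property of the linearized filter, a convolution with a singular matrix-valued kernel. We prove it with the Fourier techniques developed for parabolic difference schemes \cite{Thomee}, \cite{Widlund}. The two are combined by freezing coefficients in Duhamel's formula. Working at the scale-invariant Lipschitz regularity follows the approach of Koch and Lamm \cite{KL} to geometric flows; see also \cite{CHN} for quasilinear systems with rough data.

\medskip

Let us mention some further related work. Oberman \cite{Oberman} turned the scalar median into a convergent difference scheme, and Ullrich and Laux \cite{UL} studied it on random point clouds. Recently, Kr\"amer and Laux \cite{KrL} proved convergence of the energies for a time-continuous scalar median filter. Caselles, Sapiro, and Chung \cite{CSC} formally derived a system for a different vector median, defined through the lexicographic order.

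\medskip

Section \ref{sec:setup} introduces the filter and the limit system. The theorems and their main ingredients are stated in Section \ref{sec:results}. Section \ref{sec:linear} records the properties of the linearized filter, and Section \ref{sec:proofs} contains the proofs. The two lemmas of Section \ref{sec:linear} are proved in the Appendix.

\section{Setup and the geometric median filter}\label{sec:setup}

\subsection{The algorithm}

Let $d,m\ge2$, and let $K$ be a bounded radial probability density on $\R^d$ that vanishes outside the unit ball $B$. The filter \eqref{eq:intro-filter} corresponds to $K=\mathbf 1_B/|B|$. We write $K(S)=\int_SK\,dz$.

\begin{algorithm}[Iterated geometric median filter]\label{algo}
Given $\eps>0$ and a locally bounded Borel map $u_0^\eps\colon\R^d\to\R^m$, define for $k\ge0$
\[
u^\eps_{k+1}(x)\in\argmin_{p\in\R^m}\int K(z)\,|u^\eps_k(x+\eps z)-p|\,dz .
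\]
Set $u^\eps(t)=u_k^\eps$ for $t\in[k\eps^2,(k+1)\eps^2)$.
\end{algorithm}

The minimizer is unique unless the values in the window are collinear. If it is not unique we take the one of least norm, so that all iterates are locally bounded Borel maps. We call $u_0^\eps$ a \emph{$\delta$-corruption} of a map $u_0$ if
\begin{equation}\label{eq:noise}
K\big(\{z:\ |u_0^\eps(x+\eps z)-u_0(x+\eps z)|>\delta\eps\}\big)\le\delta\qquad\text{for all }x\in\R^d .
\end{equation}
Nothing is assumed about the size of $u_0^\eps$ on the exceptional set.

For $\xi\in\R^{m\times d}$ let $|\xi|$ be the operator norm and $\sigma_2(\xi)$ the second largest singular value. For $\Lambda\ge1$ put
\[
\KK_\Lambda=\{\xi\in\R^{m\times d}:\ |\xi|\le\Lambda,\ \sigma_2(\xi)\ge1/\Lambda\}.
\]
These compact sets exhaust the matrices of rank at least two. A matrix within distance $1/(2\Lambda)$ of $\KK_\Lambda$ belongs to $\KK_{2\Lambda}$. We denote the supremum norm on $\R^d$ by $\|\cdot\|$. Unless stated otherwise, positive constants $c,C$, including those in $O(\cdot)$, depend only on $d$, $m$, $K$ and $\Lambda$.

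\subsection{Connection to mean curvature flow}

The Hessian of the Euclidean norm at $p\ne0$ is
\[
H(p)=\frac1{|p|}\Big(I-\frac{p\otimes p}{|p|^2}\Big).
\]
For $\xi$ of rank at least two we define the $m\times m$ matrices
\begin{equation}\label{eq:coefficients}
\begin{gathered}
A(\xi)=\int K(z)H(\xi z)\,dz,\qquad Q_\xi(z)=K(z)A(\xi)^{-1}H(\xi z),\\
a_{ij}(\xi)=\frac12\int Q_\xi(z)z_iz_j\,dz .
\end{gathered}
\end{equation}
They are well defined by Lemma \ref{lem:coefficients} below. The kernel $Q_\xi$ is even, and $\int Q_\xi\,dz=I$. The limit system is
\begin{equation}\label{eq:pde}
\partial_tu=a(\nabla u):\nabla^2u:=\sum_{i,j=1}^da_{ij}(\nabla u)\,\partial_i\partial_ju .
\end{equation}

To see that this is \eqref{eq:sliced}, note that by symmetry $H(p)$ is a constant multiple of $|p|^{-1}\int_{\Sph\cap p^\perp}e\otimes e\,d\mathcal H^{m-2}$. Integrating over the set $\{e\cdot\xi z=0\}$ in the two possible orders, the coarea formula gives
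\[
\int K\psi\,H(\xi z)\,dz=c_m\int_{\Sph}\frac{e\otimes e}{|\xi^Te|}\int_{\{z\cdot\xi^Te=0\}}K\psi\,d\mathcal H^{d-1}\,de
\]
for bounded $\psi$. Take $\xi=\nabla u$, so that $\xi^Te=\nabla u_e$, and use $\psi=1$ and $\psi=z_iz_j$. After multiplication by $A(\nabla u)$, equation \eqref{eq:pde} becomes \eqref{eq:sliced} with
\[
\kappa=\frac12\int_{\{z_1=0\}}Kz_2^2\,d\mathcal H^{d-1}\Big/\int_{\{z_1=0\}}K\,d\mathcal H^{d-1}.
\]
The proofs only use the form \eqref{eq:pde}.

One can also read Algorithm \ref{algo} as the multiphase thresholding scheme of Esedo\u{g}lu and Otto \cite{EO}, with one phase for every color $p\in\R^m$ and surface tensions $|p-q|$. For periodic data, $u^\eps_{k+1}$ minimizes $J(\cdot,u_k^\eps)$, where
\[
J(v,u)=\iint K(z)|v(x)-u(x+\eps z)|\,dz\,dx .
\]
This functional is symmetric and jointly convex. Its second variation at an affine map is the source of the stability inequality \eqref{eq:contraction} below.

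\section{Statement of results}\label{sec:results}

Our main theorem shows that the filter converges up to the maximal existence time of \eqref{eq:pde}, and that the limit is not affected by impulse noise.

\begin{theorem}\label{thm:main}
For every $\Lambda\ge1$ there is $\delta_*>0$ with the following property. Let $u_0\in C^1(\R^d;\R^m)$ have a uniformly continuous gradient with values in $\KK_\Lambda$. Then \eqref{eq:pde} has a unique maximal regular solution $u$ with $u(0)=u_0$, in the sense of Definition \ref{def:solution} below. Let $T_*\in(0,\infty]$ be its existence time. If $u_0^\eps$ is a $\delta_*$-corruption of $u_0$, then for every $T<T_*$ and all sufficiently small $\eps$
\[
\sup_{\eps^2\le t\le T}\|u^\eps(t)-u(t)\|\le C\sqrt\eps ,
\]
where $C$ also depends on $u_0$ and $T$.
\end{theorem}

\begin{definition}\label{def:solution}
A continuous map $u\colon\R^d\times[0,T)\to\R^m$ is a \emph{solution} of \eqref{eq:pde} if the following two conditions hold.
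\begin{enumerate}
\item For every $T'<T$ there is $\Lambda'$ such that $\nabla u\in\KK_{\Lambda'}$ and $\sqrt t\,|\nabla^2u|\le\Lambda'$ almost everywhere in $\R^d\times(0,T')$.
\item Equation \eqref{eq:pde} holds in the sense of distributions.
\end{enumerate}
The solution is \emph{regular} if in addition $\sqrt t\,\|\nabla^2u(t)\|\to0$ as $t\downarrow0$.
\end{definition}

Without noise, and for slightly better data, we obtain the optimal rate.

\begin{theorem}\label{thm:rate}
In the situation of Theorem \ref{thm:main}, assume that $\nabla u_0$ is Lipschitz and that $u_0^\eps=u_0$. Then for every $T<T_*$ and all sufficiently small $\eps$
\[
\sup_{0\le t\le T}\|u^\eps(t)-u(t)\|\le C\eps ,
\]
where $C$ also depends on $u_0$ and $T$. The rate cannot be improved: for $d=2$, $m=3$, $K=\mathbf 1_B/\pi$ and $u_0(x)=(\cos x_1,\sin x_1,x_2)$, there are $t,c>0$ such that $\|u^\eps(t)-u(t)\|\ge c\eps$ for all sufficiently small $\eps$.
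\end{theorem}

Near an affine map the convergence is global, and the gradient of the datum may be discontinuous.

\begin{theorem}\label{thm:global}
For every $\Lambda\ge1$ there is $\delta_*>0$ with the following property. Let $u_0$ be Lipschitz with $|\nabla u_0-\xi|\le\delta_*$ almost everywhere for some $\xi\in\KK_\Lambda$. Then \eqref{eq:pde} has a solution $u$ on $[0,\infty)$ with $u(0)=u_0$ such that, for all $\eps>0$ and all $\delta_*$-corruptions $u_0^\eps$ of $u_0$,
\[
\|u^\eps(t)-u(t)\|\le C\sqrt\eps\;t^{1/4}\qquad\text{for all }t\ge\eps^2 .
\]
\end{theorem}

\begin{remark}\label{rem:generic}
The matrices of rank at most one form two submanifolds, each of codimension at least $(d-1)(m-1)$. By Thom's transversality theorem, Theorems \ref{thm:main} and \ref{thm:rate} therefore apply to an open and dense set of smooth periodic images whenever $(d-1)(m-1)>d$. This is the case for $d=2$, $m\ge4$ and for $d\ge3$, $m\ge3$. For planar images with three channels they apply to the open set of periodic immersions, but a generic image can have isolated points of rank one. For $m=2$ the rank condition excludes periodic maps, although it allows maps with periodic gradient. The behavior of the filter near points of rank one remains open.
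\end{remark}

We now state the ingredients. The first describes the median of nearly affine data and requires no continuity of the perturbation.

\begin{lemma}\label{lem:median}
For every $\Lambda\ge1$ there is $\eta_0\in(0,1/4)$ such that the following holds for $\xi\in\KK_\Lambda$ and $0<\eta\le\eta_0$. Let $h\colon B\to\R^m$ be a bounded Borel map, and let $p$ minimize
\[
\Psi(q)=\int K(z)|\xi z+h(z)-q|\,dz .
\]
\begin{enumerate}
\item If $K(\{|h|>\eta\})\le\eta$, then $|p|\le C\eta$.
\item If $|h(z)|\le\eta$ and $|h(z)-h(-z)|\le\eta'$ for all $z\in B$, then
\[
\Big|p-\int Q_\xi(z)h(z)\,dz\Big|\le C\eta^2+C\eta\eta'\log\frac1\eta .
\]
\end{enumerate}
\end{lemma}

Fix a scalar function $\varphi\in C_c^\infty(B)$ such that convolution with $\varphi$ reproduces all polynomials of degree at most three, and put $\varphi_\eps=\eps^{-d}\varphi(\cdot/\eps)$. Given the iterates of Algorithm \ref{algo}, let $v^\eps$ be the piecewise linear interpolation in time of
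\[
v^\eps(k\eps^2)=\varphi_\eps*u_k^\eps .
\]
At the nodes, $\partial_tv^\eps$ denotes the right derivative. The next proposition is the precise form of \eqref{eq:intro-estimate} and is the core of the paper.

\begin{proposition}\label{prop:apriori}
For every $\Lambda\ge1$ there is $\delta_0>0$ with the following property. Let $\delta,L\ge0$ and $\omega(r)=\delta+Lr$. Assume that for every $x\in\R^d$ there is an affine map $\ell_x$ such that
\begin{equation}\label{eq:flat}
\nabla\ell_x\in\KK_\Lambda\qquad\text{and}\qquad\sup_{B_r(x)}|u_0^\eps-\ell_x|\le r\,\omega(r)\quad\text{for all }r\ge\eps .
\end{equation}
Let $t\ge0$ be such that $r=\sqrt t+\eps$ satisfies $\omega(r)\le\delta_0$. Then $\nabla v^\eps(t)$ takes values in $\KK_{2\Lambda}$, and at time $t$
\begin{align}
\|\partial_tv^\eps\|+\|\nabla^2v^\eps\|+\eps^{-2}\|u^\eps-v^\eps\|&\le C\,\frac{\omega(r)}r,\label{eq:apriori}\\
\|\partial_tv^\eps-a(\nabla v^\eps):\nabla^2v^\eps\|&\le C\,\frac{\eps\,\omega(r)}{r^2}.\label{eq:residual}
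\end{align}
\end{proposition}

The last ingredient is a stability estimate for the limit system in the same class.

\begin{proposition}\label{prop:stability}
For every $\Lambda\ge1$ there is $\delta_1>0$ with the following property. Let $u,v\colon\R^d\times[0,T]\to\R^m$ be continuous maps whose weak derivatives satisfy
\[
\nabla u,\nabla v\in\KK_\Lambda,\qquad|\partial_tv|+|\nabla^2v|+|\nabla^2u|\le\frac{\delta_1}{\sqrt t}.
\]
Assume that $u$ solves \eqref{eq:pde}, and set $w=v-u$ and $f=\partial_tv-a(\nabla v):\nabla^2v$. Let $\beta\in\{0,\frac12\}$ and $E\ge0$ be such that
\[
|f|\le E\,t^{-\frac{1+\beta}2}\qquad\text{and}\qquad|w(x,0)-w(y,0)|\le E|x-y|^{1-\beta}\quad\text{for all }x,y .
\]
Then for $0<t\le T$
\[
\|w(t)-w(0)\|+\sqrt t\,\|\nabla w(t)\|\le CE\,t^{\frac{1-\beta}2}.
\]
\end{proposition}

\section{Estimates for the linearized filter}\label{sec:linear}

Let $\xi\in\KK_\Lambda$. Since two singular values of $\xi$ are bounded below, $|\{z\in B:|\xi z|\le s\}|\le Cs^2$ for all $s>0$. Summing over dyadic values of $|\xi z|$, we see that $|\xi z|^{-1}$ is bounded in $L^{4/3}(B)$ and that for $0<s\le3/4$
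\begin{equation}\label{eq:sublevel}
\begin{gathered}
\int_{B\cap\{|\xi z|\le s\}}\frac{dz}{|\xi z|}\le Cs,\qquad
\int_{B\cap\{|\xi z|>s\}}\frac{dz}{|\xi z|^2}\le C\log\frac1s,\\
\int_{B\cap\{|\xi z|>s\}}\frac{dz}{|\xi z|^3}\le\frac Cs .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:coefficients}
Let $\xi,\xi'\in\KK_\Lambda$.
\begin{enumerate}
\item For all $\theta\in\R^d$, in the sense of symmetric matrices,
\begin{equation}\label{eq:coercive}
\int K(z)\sin^2(\theta\cdot z)H(\xi z)\,dz\ge c\min\{|\theta|^2,1\}\,I .
\end{equation}
Moreover $cI\le A(\xi)\le CI$ and $\|Q_\xi\|_{L^{4/3}}\le C$.
\item We have $\|Q_\xi-Q_{\xi'}\|_{L^1}\le C|\xi-\xi'|^{1/2}$ and $|a(\xi)-a(\xi')|\le C|\xi-\xi'|$.
\end{enumerate}
\end{lemma}

The convolution powers of $Q_\xi$ smooth like a heat kernel on scales larger than the window.

\begin{lemma}\label{lem:powers}
Let $i\in\{2,4\}$, and let $\mu$ be a finite signed measure on $\overline B$ which annihilates the polynomials of degree less than $i$. For $\xi\in\KK_\Lambda$ and $n\ge1$ set $G_n=\mu*Q_\xi^{*(n-1)}$. Then
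\[
\int(|y|+\sqrt n)^2\,|G_n|(dy)\le Cn^{1-i/2},
\]
where $C$ also depends on $\mu$.
\end{lemma}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textsc{Step 1.} Construction of a solution. Let $u_0$ be any Lipschitz map that satisfies \eqref{eq:flat} for all $r>0$, with $\delta\le\delta_0/2$. Put $T_0=(\delta_0/(4L))^2$, or $T_0=\infty$ if $L=0$. Run Algorithm \ref{algo} from $u_0$ itself. For $\eps^2\le T_0$, Proposition \ref{prop:apriori} applies on $[0,T_0)$. The maps $v^\eps$ are uniformly Lipschitz in space and satisfy $|\partial_tv^\eps|\le C/\sqrt t$, and $v^\eps(0)\to u_0$. Hence a subsequence converges locally uniformly to a continuous map $u$ with $u(0)=u_0$.

For $t>0$ the bound on the Hessians gives locally uniform convergence of $\nabla v^\eps$ and weak-$*$ convergence of $\nabla^2v^\eps$. By \eqref{eq:residual} and the continuity of $a$, the limit is a solution on $[0,T_0)$, and
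\begin{equation}\label{eq:limit-bounds}
\nabla u\in\KK_{2\Lambda},\qquad\|\partial_tu(t)\|+\|\nabla^2u(t)\|\le C\Big(\frac\delta{\sqrt t}+L\Big).
\end{equation}

Now let $u_0$ be as in the theorem. For every $\delta>0$ there is $L_\delta\ge1$ such that
\[
|\nabla u_0(x)-\nabla u_0(y)|\le\delta+L_\delta|x-y| .
\]
So \eqref{eq:flat} holds with the first-order Taylor polynomial $\ell_x$ of $u_0$ at $x$. The maps $v^\eps$ do not depend on $\delta$. Their limit therefore satisfies \eqref{eq:limit-bounds} near $t=0$ for every small $\delta$, and is regular.

Two regular solutions with the same datum agree for a short time, by Proposition \ref{prop:stability} with $E=0$. A solution restarted at a positive time is regular, because its Hessian is then bounded. Hence the two solutions agree for as long as both exist. This gives a unique maximal regular solution.

\medskip
\textsc{Step 2.} Removal of the noise. Let $\eps$ be so small that $|\nabla u_0(x)-\nabla u_0(y)|\le\delta_*$ for $|x-y|\le\eps$. Fix $x$, and set $\xi=\nabla u_0(x)$ and
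\[
h(z)=\frac{u_0^\eps(x+\eps z)-u_0(x)}\eps-\xi z .
\]
By \eqref{eq:noise} we have $K(\{|h|>2\delta_*\})\le\delta_*$. If $2\delta_*\le\eta_0$, Lemma \ref{lem:median} (1) yields
\begin{equation}\label{eq:first-step}
\|u_1^\eps-u_0\|\le C_1\delta_*\eps .
\end{equation}
We now discard the zeroth iterate and relabel $u_{k+1}^\eps$ as $u_k^\eps$. This shifts time by $\eps^2$, which changes $u$ by $O(\eps)$ because $|\partial_tu|\le C/\sqrt t$.

\medskip
\textsc{Step 3.} Short times. By \eqref{eq:first-step}, the new datum satisfies \eqref{eq:flat} with $\delta=(C_1+1)\delta_*$ and $L=L_{\delta_*}$. Put $t_0=(\delta_*/(2L))^2$. For $t,\eps^2\le t_0$ we have $\omega(\sqrt t+\eps)\le(C_1+2)\delta_*$. We fix $\delta_*$, depending only on $d,m,K,\Lambda$, so small that $t_0<T_0$, that Proposition \ref{prop:apriori} applies on $[0,t_0]$, and that \eqref{eq:apriori} and \eqref{eq:limit-bounds} imply the smallness hypothesis of Proposition \ref{prop:stability} for $u$ and $v^\eps$, with $2\Lambda$ in place of $\Lambda$.

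By \eqref{eq:residual}, the residual of $v^\eps$ is at most $C\eps(\sqrt t+\eps)^{-2}\le C\sqrt\eps\,t^{-3/4}$. The initial difference $v^\eps(0)-u_0$ is bounded by $C\eps$ and has Lipschitz constant at most $3\Lambda$, so its $\frac12$-H\"older seminorm is at most $C\sqrt\eps$. Proposition \ref{prop:stability} with $\beta=\frac12$ and $E=C\sqrt\eps$, together with \eqref{eq:apriori}, gives for $0<t\le t_0$
\begin{equation}\label{eq:short}
\|u^\eps(t)-u(t)\|\le C\eps+C\sqrt\eps\,t^{1/4},\qquad\|\nabla v^\eps(t)-\nabla u(t)\|\le C\sqrt\eps\,t^{-1/4}.
\end{equation}

\medskip
\textsc{Step 4.} Continuation. With all maps evaluated at time $k\eps^2$, define
\[
\EE_k=\|u^\eps-u\|+\|\nabla v^\eps-\nabla u\|+\eps^{-1}\|u^\eps-v^\eps\| .
\]
Suppose that $\nabla u\in\KK_{\Lambda'}$ and $|\nabla^2u|\le L'$ on the time interval $[k_0\eps^2,T]$. In this step, constants may depend on $\Lambda'$, $L'$ and $T$. We claim that if $\EE_{k_0}+\eps$ is small enough, then
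\begin{equation}\label{eq:continuation}
\EE_k\le C(\EE_{k_0}+\eps)\qquad\text{for }k_0\le k\le T/\eps^2 .
\end{equation}

Shift time so that $k_0=0$, and put $\ell_x(y)=v^\eps(x,0)+\nabla u(x,0)(y-x)$. For $r\ge\eps$ we have on $B_r(x)$
\[
|u_0^\eps-\ell_x|\le\eps\EE_0+r\EE_0+L'r^2\le r(2\EE_0+L'r).
\]
Thus \eqref{eq:flat} holds with $\omega(r)=2\EE_0+L'r$. There is $t_1>0$, depending only on $\Lambda'$ and $L'$ besides $d,m,K$, such that both propositions apply up to time $t_1$ once $\EE_0+\eps$ is small. By \eqref{eq:residual} the residual is at most $C(\EE_0+\eps)/\sqrt t$, and by \eqref{eq:apriori} we have $\eps^{-1}\|u^\eps-v^\eps\|\le C(\EE_0+\eps)$. Proposition \ref{prop:stability} with $\beta=0$ and $E=C(\EE_0+\eps)$ bounds the other two terms of $\EE_k$. This proves \eqref{eq:continuation} for $k\eps^2\le t_1$. If $\eps^2\le t_1/2$, at most $2T/t_1+1$ repetitions reach time $T$, and the claim follows.

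To conclude, choose $k_0$ with $t_0/2\le k_0\eps^2\le t_0$. Then $\EE_{k_0}\le C\sqrt\eps$ by \eqref{eq:short} and \eqref{eq:apriori}, with $C$ depending on $t_0$. Since $T<T_*$, constants $\Lambda'$ and $L'$ as above exist on $[t_0/2,T]$. The theorem follows from \eqref{eq:first-step}, \eqref{eq:short} and \eqref{eq:continuation}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Argument for the upper bound. We may take $\delta=0$ in \eqref{eq:limit-bounds}, so $\nabla^2u$ is bounded on $[0,T]$. Since $\nabla u_0$ is Lipschitz, $\EE_0\le C\eps$. Now apply \eqref{eq:continuation} with $k_0=0$, without relabeling the iterates.

\medskip
Argument for the lower bound. For $R\in[\frac12,1]$ let $U_R(x)=(R\cos x_1,R\sin x_1,x_2)$. The values in a window are not collinear, so the median is unique. Translations of $x$ and reflections of $x_1$ and $x_2$ act on $U_R$ as isometries of $\R^3$. Hence one step of the filter maps $U_R$ to some $U_{R'}$. Write $R'=R(1-\eps^2s)$. Lemma \ref{lem:median} (1), with $\eta=C\eps$, shows that $|s|\le C$.

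Put $|z|_R^2=R^2z_1^2+z_2^2$. For $z\in B$ we have
\begin{align*}
R'-R\cos(\eps z_1)&=\eps^2R\big(\tfrac12z_1^2-s+O(\eps^2)\big),\\
|U_R(\eps z)-(R',0,0)|^2&=\eps^2\big(|z|_R^2+\eps^2R^2s^2\big)\big(1+O(\eps^2)\big).
\end{align*}
The first component of the optimality condition at $x=0$ therefore gives
\begin{equation}\label{eq:cylinder}
\int_B\frac{\frac12z_1^2-s}{\sqrt{|z|_R^2+\eps^2R^2s^2}}\,dz=O(\eps^2).
\end{equation}
Let $I_j(R)=\int_Bz_1^j|z|_R^{-1}\,dz$. In polar coordinates for $(Rz_1,z_2)$ we find
\[
\int_B\frac{dz}{\sqrt{|z|_R^2+b^2}}=I_0-\frac{2\pi|b|}R+O(b^2),\qquad
\int_B\frac{z_1^2\,dz}{\sqrt{|z|_R^2+b^2}}=I_2+O(b^2).
\]
So \eqref{eq:cylinder} reads $\frac12I_2-s(I_0-2\pi\eps|s|)=O(\eps^2)$. With the smooth positive function $s_0=I_2/(2I_0)$ of $R$, this means
\[
s=s_0+2\pi\eps\,s_0^2/I_0+O(\eps^2).
\]

Define $\Theta(R)=\int_R^1(\rho\,s_0(\rho))^{-1}\,d\rho$. Then $\Theta(R')-\Theta(R)=\eps^2s/s_0+O(\eps^4)$, and for small $\eps$
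\[
\eps^2(1+c\eps)\le\Theta(R')-\Theta(R)\le\eps^2(1+C\eps).
\]
Fix $0<t<\min\{T_*,\frac12\Theta(\frac12)\}$. Up to time $t$ the radii stay in $[\frac12,1]$. Summing over the steps, we obtain $u^\eps(t)=U_{R_\eps}$ with
\[
\tfrac12ct\eps\le\Theta(R_\eps)-t\le Ct\eps
\]
for small $\eps$. By the upper bound already proved, $u(t)=U_R$ with $\Theta(R)=t$. As $\Theta$ is Lipschitz, $\|u^\eps(t)-u(t)\|=|R_\eps-R|$ is at least a positive multiple of $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Condition \eqref{eq:flat} holds for $u_0$ and all $r>0$, with $\ell_x(y)=u_0(x)+\xi(y-x)$, $\delta=\delta_*$ and $L=0$. The construction in Step 1 of the proof of Theorem \ref{thm:main} gives a solution on $[0,\infty)$ that satisfies \eqref{eq:limit-bounds}. Step 2 applies for every $\eps>0$, with the fixed matrix $\xi$ in place of $\nabla u_0(x)$. Step 3 applies with $L=0$ and $t_0=\infty$. The claim follows from \eqref{eq:short}, since $\eps\le\sqrt\eps\,t^{1/4}$ for $t\ge\eps^2$.
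\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:median}]
Let $n(q)=q/|q|$ for $q\ne0$ and $n(0)=0$. Consider a Borel map $b\colon B\to\R^m$ with $|b|\le s\le\frac14$, and let $b_e$ and $b_o$ be its even and odd parts. Let $\nu$ be a Borel map with $|\nu|\le1$ that equals $n(\xi z+b(z))$ wherever $\xi z+b(z)\ne0$. We claim that
\begin{equation}\label{eq:expansion}
\Big|\int K\nu\,dz-\int KH(\xi z)b\,dz\Big|\le Cs^2+Cs\,\sup|b_o|\,\log\frac1s .
\end{equation}
On $\{|\xi z|\le2s\}$ both integrals are $O(s^2)$, by \eqref{eq:sublevel} and the measure bound preceding it. On the symmetric set $\{|\xi z|>2s\}$, Taylor's formula gives
\[
\nu=n(\xi z)+H(\xi z)b+\tfrac12\nabla^2n(\xi z)[b,b]+O\big(s^3|\xi z|^{-3}\big).
\]
The maps $n(\xi z)$ and $\nabla^2n(\xi z)[b_e,b_e]$ are odd in $z$, so their integrals against $K$ over this set vanish. The rest of the quadratic term is bounded by $Cs\sup|b_o|\,|\xi z|^{-2}$. Now \eqref{eq:expansion} follows from \eqref{eq:sublevel}.

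\medskip
Argument for (1). Let $M\ge1$ and $|q|=M\eta$. The vector
\[
g=-\int K\,n(\xi z+h-q)\,dz
\]
is a subgradient of $\Psi$ at $q$. Replacing $h$ by $\tilde h=h\mathbf 1_{\{|h|\le\eta\}}$ changes it by at most $2\eta$. We apply \eqref{eq:expansion} with $b=\tilde h-q$ and $s=2M\eta$, and use $A(\xi)\ge cI$. This gives
\[
g\cdot q\ge cM^2\eta^2-CM\eta^2-CM^3\eta^3\log\frac1\eta .
\]
The right-hand side is positive if we first choose $M$ large and then $\eta_0$ small. By convexity, $\Psi(\lambda q)>\Psi(q)$ for all $\lambda>1$. Hence $|p|\le M\eta$.

\medskip
Argument for (2). Let $Z=\{z:\xi z+h(z)=p\}$. All directional derivatives of $\Psi$ at $p$ are nonnegative, which means that
\[
\Big|\int_{B\setminus Z}K\,n(\xi z+h-p)\,dz\Big|\le K(Z).
\]
We can therefore extend $\nu=n(\xi z+h-p)$ to $Z$ by a constant vector of norm at most one in such a way that $\int K\nu\,dz=0$. By (1), we may apply \eqref{eq:expansion} with $b=h-p$ and $s=C\eta$. We obtain
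\[
\Big|\int KH(\xi z)h\,dz-A(\xi)p\Big|\le C\eta^2+C\eta\eta'\log\frac1\eta,
\]
and it remains to multiply by $A(\xi)^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
The maps $x\mapsto\eps^{-1}u_k^\eps(\eps x)$ are the iterates of the filter with window radius one. They satisfy the hypothesis with $L$ replaced by $\eps L$, and the conclusions scale accordingly. We may thus assume $\eps=1$, and we drop the superscript. Let $\MM$ denote one step of the filter. For a map $u$ we write $\bar u=\varphi*u$ and
\[
N_i(u)=\|u-\bar u\|+\|\nabla^i\bar u\|,\qquad i\in\{2,4\}.
\]
Since $\nabla^4\bar u=\nabla^4\varphi*(u-\bar u)+\nabla^2\varphi*\nabla^2\bar u$, we have $N_4(u)\le CN_2(u)$.

\medskip
\textsc{Step 1.} One step of the filter. Suppose that $\nabla\bar u$ takes values in $\KK_{2\Lambda}$ and that $N_2=N_2(u)$ is sufficiently small. Write $N_4=N_4(u)$. We claim that
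\begin{equation}\label{eq:one-step}
\|\MM u-u-a(\nabla\bar u):\nabla^2\bar u\|\le C(N_4+N_2^2),
\end{equation}
so that in particular $\|\MM u-u\|\le CN_2$. We also claim that for every $\xi\in\KK_{2\Lambda}$ and every $x$
\begin{equation}\label{eq:frozen}
|\MM u-Q_\xi*u|(x)\le C\big(DN_2+D^{1/2}N_4\big),\qquad D=|\nabla\bar u(x)-\xi|+N_2 .
\end{equation}

If $N_2=0$, then $u$ is affine and both claims are clear. Otherwise fix $x$, and put $\xi'=\nabla\bar u(x)$ and $h(z)=u(x+z)-\bar u(x)-\xi'z$. On $B$ we have $|h|\le CN_2$ and
\[
h(z)=\tfrac12\nabla^2\bar u(x)[z,z]+\tfrac16\nabla^3\bar u(x)[z,z,z]+\tau(z),\qquad|\tau|\le CN_4 .
\]
The interpolation inequality $\|\nabla^3\bar u\|^2\le C\|\nabla^2\bar u\|\,\|\nabla^4\bar u\|$ and the bound $N_4\le CN_2$ give $|h(z)-h(-z)|\le C(N_2N_4)^{1/2}$. By Young's inequality, the error in Lemma \ref{lem:median} (2) is therefore at most
\[
CN_2^2+CN_2N_4\log^2\frac1{N_2}\le C\big(N_2^2+N_2^{1/2}N_4\big).
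\]
The kernels are even, so the linear and cubic terms integrate to zero. We arrive at
\begin{align*}
\MM u(x)&=\bar u(x)+a(\xi'):\nabla^2\bar u(x)+\int Q_{\xi'}\tau\,dz+O\big(N_2^2+N_2^{1/2}N_4\big),\\
Q_\xi*u(x)&=\bar u(x)+a(\xi):\nabla^2\bar u(x)+\int Q_\xi\tau\,dz .
\end{align*}
The first line gives \eqref{eq:one-step}. Subtracting the two lines and using Lemma \ref{lem:coefficients} (2) gives \eqref{eq:frozen}.

\medskip
\textsc{Step 2.} The induction hypothesis. Set $r_k=\sqrt{k+1}$ and $\lambda_k=\omega(r_k)/r_k=\delta/r_k+L$. The sequence $\lambda_k$ is non-increasing. Splitting the last two sums at $j=k/2$, we find
\begin{equation}\label{eq:sums}
\sum_{j<k}\lambda_j\le2\lambda_kr_k^2,\qquad
\sum_{j<k}\frac{\lambda_j}{(k-j)^{1/2}}\le C\lambda_kr_k,\qquad
\sum_{j<k}\frac{\lambda_j}{(k-j)^{3/2}}\le C\lambda_k .
\end{equation}
We will show by induction on $k$ that
\begin{equation}\label{eq:induction}
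N_2(u_k)\le M\lambda_k\quad\text{and}\quad N_4(u_k)\le M\frac{\lambda_k}{r_k}\qquad\text{as long as }\omega(r_k)\le2\delta_0 .
\end{equation}
The constant $M\ge1$ will be chosen first, and then $\delta_0$ depending on $M$. Until then, the constants $C$ depend on neither.

Fix $k$ with $\omega(r_k)\le2\delta_0$, and assume \eqref{eq:induction} for all smaller indices. Put $\zeta_x=\nabla\ell_x$. We use repeatedly that if two affine maps differ by at most $\eta$ on a ball of radius $r$, then their gradients differ by at most $\eta/r$. Comparing $\ell_x$ and $\ell_y$ on $B_r(y)$ with $r=|x-y|+1$, we get
\begin{equation}\label{eq:zeta}
|\zeta_x-\zeta_y|\le C\omega(|x-y|+1).
\end{equation}

Next, we claim that for all $j<k$
\begin{equation}\label{eq:gradient}
|\nabla\bar u_j(x)-\zeta_x|\le CM\omega(r_j)\le\frac1{2\Lambda},\qquad\|u_{j+1}-u_j\|\le CM\lambda_j .
\end{equation}
Suppose the second bound holds for all indices below $j$. Then $\|u_j-u_0\|\le CMr_j\omega(r_j)$ by \eqref{eq:sums}. On $B_{r_j}(x)$, the map $u_j$ differs from the first-order Taylor polynomial of $\bar u_j$ at $x$ by at most $CN_2(u_j)r_j^2\le CMr_j\omega(r_j)$. Comparing this polynomial with $\ell_x$ proves the first bound for $j$, if $M\delta_0$ is small. Hence $\nabla\bar u_j\in\KK_{2\Lambda}$, and Step 1 gives the second bound for $j$. Its constant comes from Step 1 alone and does not grow with $j$. This proves \eqref{eq:gradient}.

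For $j<l<k$ we now have $\|u_l-u_j\|\le CM\lambda_j(l-j)$. Comparing Taylor polynomials on a ball of radius $\sqrt{l-j}$, and using $\|\nabla^2\bar u_j\|\le M\lambda_j$, we obtain
\begin{equation}\label{eq:modulus}
|\nabla\bar u_j(y)-\nabla\bar u_l(x)|\le CM\lambda_j\big(|y-x|+\sqrt{l-j}\big)\qquad\text{for }j\le l<k .
\end{equation}

\medskip
\textsc{Step 3.} Freezing the coefficients. Fix $x_0$. Put $\xi=\nabla\bar u_{k-1}(x_0)$ if $k\ge1$ and $\xi=\zeta_{x_0}$ if $k=0$. For $j<k$ let $g_j=u_{j+1}-Q_\xi*u_j$. We claim that
\begin{equation}\label{eq:source}
|g_j(y)|\le CM^2\delta_0^{1/2}\,\frac{\lambda_j}{r_k}\,\rho,\qquad\rho=|y-x_0|+\sqrt{k-j}\ge1 .
\end{equation}
We apply \eqref{eq:frozen} to $u_j$, with $D=|\nabla\bar u_j(y)-\xi|+N_2(u_j)$.

If $j\ge k/2$, then $\lambda_j\le C\lambda_k$ and $r_j\ge cr_k$, and \eqref{eq:modulus} gives $D\le CM\lambda_k\rho$. Therefore
\[
|g_j(y)|\le CM\lambda_j\Big(D+\frac{D^{1/2}}{r_k}\Big)\le CM^2\,\frac{\lambda_j\rho}{r_k}\big(\lambda_kr_k+\lambda_k^{1/2}\big).
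\]
This implies \eqref{eq:source}, because $\lambda_k\le\lambda_kr_k=\omega(r_k)\le2\delta_0$.

If $j<k/2$, then $\rho\ge r_k/2$. We pass from $\nabla\bar u_j(y)$ to $\xi$ through $\zeta_y$ and $\zeta_{x_0}$. By \eqref{eq:zeta}, \eqref{eq:gradient} and $N_2(u_j)\le M\omega(r_k)$,
\[
D\le CM\omega(r_k)+C\omega(\rho)\le CM\delta_0\,\frac\rho{r_k}.
\]
Since $|g_j(y)|\le CM\lambda_j(D+D^{1/2})$ and $\rho/r_k\ge\frac12$, we again obtain \eqref{eq:source}.

\medskip
\textsc{Step 4.} Closing the induction. Let $i\in\{2,4\}$. Let $\mu$ be either the Dirac mass at the origin minus $\varphi$, or a derivative of $\varphi$ of order $i$. These finitely many measures annihilate the polynomials of degree less than $i$, and the norms $\|\mu*u\|$ together control $N_i(u)$. With $G_n$ as in Lemma \ref{lem:powers}, the discrete Duhamel formula reads
\[
\mu*u_k=G_{k+1}*(u_0-\ell_{x_0})+\sum_{j<k}G_{k-j}*g_j .
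\]
Here we could subtract $\ell_{x_0}$ because $\mu$ annihilates affine maps. By \eqref{eq:flat} and the monotonicity of $\omega(r)/r$,
\[
|u_0-\ell_{x_0}|(y)\le\lambda_k(|y-x_0|+r_k)^2 .
\]
Lemma \ref{lem:powers} also implies $\int(|y|+\sqrt n)\,|G_n|(dy)\le Cn^{(1-i)/2}$. Evaluating Duhamel's formula at $x_0$ and using \eqref{eq:source}, we get
\[
|\mu*u_k(x_0)|\le C\lambda_kr_k^{2-i}+CM^2\delta_0^{1/2}\,\frac1{r_k}\sum_{j<k}\lambda_j(k-j)^{\frac{1-i}2}.
\]
The point $x_0$ was arbitrary, so \eqref{eq:sums} yields
\[
N_2(u_k)+r_kN_4(u_k)\le C_0\big(1+M^2\delta_0^{1/2}\big)\lambda_k ,
\]
with $C_0\ge1$ independent of $M$, $\delta_0$ and $k$. We choose $M=2C_0$, and then $\delta_0$ so small that $M^2\delta_0^{1/2}\le1$ and that the earlier smallness requirements hold. This proves \eqref{eq:induction}, including the case $k=0$, where the sum is empty. The first bound in \eqref{eq:gradient} then holds for $j=k$ as well. From now on $M$ is absorbed into $C$.

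\medskip
\textsc{Step 5.} The residual. Let $t\in[k,k+1)$, and let $r=\sqrt t+1$ satisfy $\omega(r)\le\delta_0$. Then $r_k$ and $r_{k+1}$ are comparable to $r$, and $\omega(r_{k+1})\le2\delta_0$. By \eqref{eq:gradient}, both $\nabla\bar u_k(x)$ and $\nabla\bar u_{k+1}(x)$ lie within $1/(2\Lambda)$ of $\zeta_x$. The same holds for their convex combination $\nabla v(x,t)$, which therefore belongs to $\KK_{2\Lambda}$. Estimate \eqref{eq:apriori} follows from \eqref{eq:induction} and the second bound in \eqref{eq:gradient}.

Put $F=a(\nabla\bar u_k):\nabla^2\bar u_k$ and $\gamma=\lambda_k/r_k$. Then $\lambda_k^2\le\gamma$ and $N_4(u_k)+N_2(u_k)^2\le C\gamma$. Fix $x$. By \eqref{eq:one-step}, the Lipschitz continuity of $a$ and Taylor's formula, we have for $y\in B_1(x)$
\[
(u_{k+1}-u_k)(y)=F(x)+a(\nabla\bar u_k(x)):\big(\nabla^3\bar u_k(x)(y-x)\big)+O(\gamma).
\]
The first two terms are affine in $y$. Convolving with $\varphi$ and with $\nabla^2\varphi$ at $x$ gives
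\[
\bar u_{k+1}-\bar u_k=F+O(\gamma),\qquad\nabla^2(\bar u_{k+1}-\bar u_k)=O(\gamma).
\]
Also $\nabla(\bar u_{k+1}-\bar u_k)=O(\lambda_k)$ by \eqref{eq:gradient}. Consequently both $\partial_tv$ and $a(\nabla v):\nabla^2v$ equal $F+O(\gamma)$ at time $t$. This is \eqref{eq:residual}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stability}]
By continuity, the spatial bounds on $u$ and $v$ hold at every positive time. Fix $(x_0,t)$ with $t>0$, and put $\xi=\nabla v(x_0,t)$. The symbol
\[
\sum_{i,j}a_{ij}(\xi)\theta_i\theta_j=\frac12A(\xi)^{-1}\int K(z)(\theta\cdot z)^2H(\xi z)\,dz
\]
is self-adjoint for the scalar product defined by $A(\xi)$. By \eqref{eq:coercive} and homogeneity, its eigenvalues are at least $c|\theta|^2$. The fundamental solution of $\partial_s-a(\xi):\nabla^2$ therefore has the form $\Gamma(y,s)=s^{-d/2}\Gamma(y/\sqrt s,1)$. Here $\Gamma(\cdot,1)$ has integral $I$ and is a Schwartz function, with seminorms bounded uniformly in $\xi\in\KK_\Lambda$.

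For $0<s<t$ we have $\|v(t)-v(s)\|\le\delta_1(t-s)/\sqrt s$. Set $\tilde a=a(\nabla v)-a(\xi)$. Comparing Taylor polynomials as for \eqref{eq:modulus}, and using Lemma \ref{lem:coefficients} (2), we get
\begin{equation}\label{eq:atilde}
|\tilde a(y,s)|\le\frac{C\delta_1}{\sqrt s}\big(|y-x_0|+\sqrt{t-s}\big),\qquad|\nabla\tilde a(y,s)|\le\frac{C\delta_1}{\sqrt s}.
\end{equation}
The difference $w$ solves
\[
\partial_sw-a(\xi):\nabla^2w=\sum_{i,j}\partial_i(\tilde a_{ij}\partial_jw)+g,
\]
where
\[
g=-\sum_{i,j}(\partial_i\tilde a_{ij})\partial_jw+\big(a(\nabla v)-a(\nabla u)\big):\nabla^2u+f .
\]
Let $X=\sup_{0<s\le T}s^{\beta/2}\|\nabla w(s)\|$, which is finite because $|\nabla w|\le2\Lambda$. Then $|g|\le C(\delta_1X+E)s^{-(1+\beta)/2}$.

The map $w$ grows at most linearly in space, so Duhamel's formula applies. In the divergence term we move the derivative onto $\Gamma$. This costs a factor $(t-s)^{-1/2}$, which the first bound in \eqref{eq:atilde} compensates. For $l\in\{0,1\}$ we find
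\begin{align*}
\big|\nabla^l\big(w(t)-\Gamma(t)*w(0)\big)(x_0)\big|
&\le C(\delta_1X+E)\int_0^t(t-s)^{-\frac l2}s^{-\frac{1+\beta}2}\,ds\\
&\le C(\delta_1X+E)\,t^{\frac{1-\beta-l}2}.
\end{align*}
The assumption on $w(0)$ gives
\[
\|\Gamma(t)*w(0)-w(0)\|+\sqrt t\,\|\nabla\Gamma(t)*w(0)\|\le CE\,t^{\frac{1-\beta}2}.
\]
Taking $l=1$ and the supremum over $(x_0,t)$, we obtain $X\le C(\delta_1X+E)$. Hence $X\le CE$ if $\delta_1$ is small. The case $l=0$ then gives the bound on $w(t)-w(0)$.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:coefficients}}

Argument for (1). Let $b\in\R^m$ be a unit vector, and put $q(z)=|\xi z|^2-(b\cdot\xi z)^2$. On $B$ we have $b\cdot H(\xi z)b=q(z)/|\xi z|^3\ge\Lambda^{-3}q(z)$. The range of $\xi$ is not contained in a line, so the quadratic form $q$ is positive almost everywhere. Consider
\[
\frac1{\min\{|\theta|^2,1\}}\int K(z)q(z)\sin^2(\theta\cdot z)\,dz .
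\]
For $\theta\ne0$ this is a positive continuous function of $(\theta,\xi,b)$. As $\theta\to0$ with $\theta/|\theta|\to\theta_0$, it tends to $\int Kq\,(\theta_0\cdot z)^2dz>0$. As $|\theta|\to\infty$, it tends to $\frac12\int Kq\,dz>0$ by the Riemann--Lebesgue lemma. Both limits are uniform in $(\xi,b)$, so \eqref{eq:coercive} follows by compactness. It implies $A(\xi)\ge cI$. The upper bounds follow from $|H(\xi z)|\le|\xi z|^{-1}$.

\medskip
Argument for (2). Let $s=|\xi-\xi'|$. By (1) we may assume $0<s\le\frac14$. On $B\cap\{|\xi z|\le2s\}$ we have $|\xi'z|\le3s$. By \eqref{eq:sublevel}, the integrals of $|H(\xi z)|$ and $|H(\xi'z)|$ over this set are $O(s)$. On the rest of $B$,
\begin{equation}\label{eq:H-taylor}
H(\xi'z)-H(\xi z)=\nabla H(\xi z)[(\xi'-\xi)z]+O\big(s^2|\xi z|^{-3}\big),
\end{equation}
where $\nabla H$ is odd and homogeneous of degree $-2$. Thus \eqref{eq:sublevel} gives
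\[
\int_B|H(\xi'z)-H(\xi z)|\,dz\le Cs\log\frac1s ,
\]
which proves the estimate for $Q$.

To prove the estimate for $a$ we must remove the logarithm from $\int KP\,H(\xi z)\,dz$, for $P=1$ and $P=z_iz_j$. Since $P(z)H(\xi z)$ is homogeneous, replacing $K$ by a smooth radial density with support in $B$ only multiplies this integral by a constant. The error term in \eqref{eq:H-taylor} contributes $O(s)$. It therefore suffices to show that
\begin{equation}\label{eq:pv}
\Big|\int_{\{|\xi z|>2s\}}\psi(z)\nabla H(\xi z)\,dz\Big|\le C
\end{equation}
for every $1$-Lipschitz function $\psi$ with support in $B$.

After orthogonal changes of variables in $\R^d$ and $\R^m$, write $z=(z',z'')\in\R^2\times\R^{d-2}$ and $\xi z=(y,w)\in\R^2\times\R^{m-2}$. Here $y=(\sigma_1z_1,\sigma_2z_2)$ with $\sigma_1,\sigma_2\in[1/\Lambda,\Lambda]$, and $w$ depends only on $z''$. Fix $z''$ with $|z''|\le1$, and integrate over $|z'|\le1$. Replacing $\psi(z)$ by $\psi(0,z'')$ costs at most $C\int_{\{|z'|\le1\}}|z'|^{-1}dz'\le C$. The domain of integration is symmetric under $z'\mapsto-z'$, and
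\[
|\nabla H(y,w)+\nabla H(-y,w)|=|\nabla H(y,w)-\nabla H(y,-w)|\le\frac{C|w|}{(|y|+|w|)^3}.
\]
The last bound follows from the mean value theorem if $|w|\le|y|$, and from homogeneity otherwise. Its integral over $y\in\R^2$ is bounded independently of $w$. This proves \eqref{eq:pv}. \qed

\subsection{Proof of Lemma \ref{lem:powers}}

Let $l=d+2$. For $n<2l+6$ the claim follows from the compact supports and from $\|Q_\xi\|_{L^1}\le C$. Assume $n\ge2l+6$. We measure matrices in the operator norm $|\cdot|_A$ of the scalar product defined by $A=A(\xi)$. This norm is uniformly equivalent to the Euclidean one. Write $\vartheta=\min\{|\theta|,1\}$.

The Fourier transform
\[
\hat Q(\theta)=A^{-1}\int K(z)\cos(\theta\cdot z)H(\xi z)\,dz
\]
is self-adjoint for this scalar product. Since $H\ge0$ and $|\cos|\le1-\frac12\sin^2$, inequality \eqref{eq:coercive} gives
\begin{equation}\label{eq:contraction}
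|\hat Q(\theta)|_A\le1-c\vartheta^2 .
\end{equation}
All derivatives of $\hat Q$ are bounded, and $|\nabla\hat Q|\le C\vartheta$ because $Q_\xi$ is even. By the Hausdorff--Young inequality, $\|\hat Q\|_{L^4}\le C\|Q_\xi\|_{L^{4/3}}\le C$.

Let $\alpha$ be a multi-index with $|\alpha|\le l$, and expand $\partial^\alpha(\hat Q^{n-1})$ by the product rule. Consider the terms in which $p$ factors are differentiated exactly once and $q$ factors at least twice. Then $p+2q\le|\alpha|$. There are at most $Cn^{p+q}$ such terms, and each is bounded by $C\vartheta^p|\hat Q|_A^{n-1-l}$. Hence
\[
|\partial^\alpha(\hat Q^{n-1})|\le Cn^{|\alpha|/2}(1+\sqrt n\,\vartheta)^l\,|\hat Q|_A^{n-1-l}.
\]
The vanishing moments of $\mu$ give
\[
|\partial^\alpha\hat\mu|\le C\vartheta^{(i-|\alpha|)_+}\le Cn^{(|\alpha|-i)/2}(1+\sqrt n\,\vartheta)^i .
\]
Since $n-3-l\ge n/2$, these two bounds and \eqref{eq:contraction} yield
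\[
n^{-|\alpha|/2}|\partial^\alpha\hat G_n|\le Cn^{-i/2}(1+\sqrt n\,\vartheta)^{l+i}e^{-cn\vartheta^2}|\hat Q|_A^2 .
\]
The $L^2$ norm of the right-hand side over $\{|\theta|\le1\}$ is at most $Cn^{-i/2-d/4}$. Over $\{|\theta|>1\}$ it is exponentially small in $n$, by the $L^4$ bound on $\hat Q$. The Cauchy--Schwarz inequality and Plancherel's theorem now give
\begin{align*}
\int\Big(1+\frac{|y|}{\sqrt n}\Big)^2|G_n|\,dy
&\le Cn^{d/4}\Big\|\Big(1+\frac{|y|}{\sqrt n}\Big)^lG_n\Big\|_{L^2}\\
&\le Cn^{d/4}\sum_{|\alpha|\le l}n^{-|\alpha|/2}\|\partial^\alpha\hat G_n\|_{L^2}\le Cn^{-i/2}.
\end{align*}
Multiplying by $n$ completes the proof. \qed

\end{document}
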